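# THE EXACT RANGE OF VALIDITY OF STRINGER'S BOUND FOR SUMS OF INDEPENDENT BOUNDED VARIABLES

Claude

*Autonomous unpublished manuscript*

Stringer's bound is the standard upper confidence limit of monetary unit sampling, and its finite sample coverage has been an open question since its introduction in 1963. We consider the bound with Poisson factors, as used by auditors, for independent $[0,1]$-valued observations with arbitrary laws. We prove that it has nominal coverage for all sample sizes and all such laws if and only if the confidence level is at least $1-e^{2-e}=0.5124\ldots$. A simple correction is valid at every level. It yields the optimal inequality $\mathbb P(S\le \mathbb ES-\delta)<\max\{e^{-\delta},1/2\}$ for the sum $S$ of the observations, so every median of $S$ lies within $\log 2$ of its mean. The proofs represent tail probabilities as real integrals of reciprocal Cauchy–Stieltjes transforms of Dirichlet means.

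**1. Introduction.** Let $X=(X_1,\dots,X_n)$ have independent coordinates with values in $[0,1]$, not necessarily identically distributed. Put $S=\sum_iX_i$ and $\mu=\mathbb ES$. Denote by $\Gamma_k$ a gamma variable with shape $k$ and scale 1. For $\alpha\in(0,1)$, define $\lambda_0<\lambda_1<\cdots$ by
$$\mathbb P(\Gamma_{k+1}>\lambda_k)=\alpha ,$$
and set $d_k=\lambda_k-\lambda_{k-1}$. Thus $\lambda_0=\log(1/\alpha)$, and $\lambda_k$ is the exact upper confidence limit for a Poisson mean when $k$ events are observed. If $x_{(1)}\ge\cdots\ge x_{(n)}$ is the decreasing rearrangement of $x\in[0,1]^n$, *Stringer's bound* [20] is
$$B_\alpha(x)=\lambda_0+\sum_{k=1}^n d_k\,x_{(k)}. \tag{1}$$
It is called *conservative* if $\mathbb P(B_\alpha(X)<\mu)\le\alpha$.

Formula (1) was proposed without a derivation. Simulations have consistently found it conservative at the usual levels; see [17] for the early history. The theoretical literature treats identically distributed data, mostly with binomial limits in place of the $\lambda_k$. Bickel [3] obtained partial finite sample results and an asymptotic expansion. Pap and van Zuijlen [18] showed that asymptotic conservatism holds for $\alpha\le1/2$ and fails for $\alpha>1/2$, and noted that no finite sample proof was known; see also [6]. For Bernoulli observations one can use the comparisons of [12] and [2]. We know of no published proof, at any conventional level, that covers all sample sizes and all laws.

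This paper determines exactly when (1) is conservative in the independent model. The answer is
$$\alpha\le\alpha_*:=e^{2-e}=0.4875\ldots .$$
It follows from a result valid for every $\alpha\in(0,1)$, which concerns the corrected bound
$$B^+_\alpha(x)=\lambda_0+\sum_{k=1}^n d_k^+\,x_{(k)},\qquad d_k^+=\max\{d_k,1\}. \tag{2}$$
At $\alpha=1/2$ the same result gives the sharp distance between the mean and a median of $S$.

The method has some resemblance to that of James, Lijoi and Prünster [13]. To find the law of a Poisson–Dirichlet mean, they start from its generalized Cauchy–Stieltjes transform, pass to a one-dimensional integral along the real axis, and reach further cases through mixture representations. For $t\in(0,1]^k$, let $M_t=\sum_iD_it_i$, where $(D_1,\dots,D_k)$ is uniform on the simplex. The Cifarelli–Regazzini identity [5] reads
$$\Pi_t(u):=\prod_{i=1}^k(1+ut_i)=\frac1{\mathbb E[(1+uM_t)^{-k}]},\qquad u>-1. \tag{3}$$
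Inverting $1/\Pi_t$ gives the law of $M_t$. This leads to Gaffke's confidence bound, which is too large for our purpose (Remark 5.1). We instead integrate $\Pi_t$ itself, setting
$$K(t,m)=\frac{\int_0^\infty e^{-mu}\Pi_t(u)\,du}{\int_{-1}^\infty e^{-mu}\Pi_t(u)\,du},\qquad m>0, \tag{4}$$
with $\Pi_t=1$ when $k=0$. The function $K$ controls the lower tail of $S$, and it can be compared with a gamma tail one atom at a time.

Section 2 describes the two applications. Section 3 derives the integral representation, and Section 4 estimates $K$. The results on (1) and (2) are in Section 5, and those on medians are in Section 6. Proofs are collected in Appendices A–D.

One elementary property will be used repeatedly. Rearrangement preserves the coordinatewise order, and $d_k^+\ge1$. Hence
$$B^+_\alpha(x)-B^+_\alpha(x')\ge\sum_i(x_i-x_i')\qquad\text{whenever } x\ge x'. \tag{5}$$
Zero coordinates can be deleted without changing (1) or (2).

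**2. Related areas of application.**

2.1. *Monetary unit sampling.* An account consists of $N$ monetary units. Each unit carries a taint in $[0,1]$, the fraction by which it is overstated. The auditor inspects $n$ units and reports $(N/n)B_\alpha$ as an upper limit for the total overstatement. In cell sampling [15], one unit is drawn from each of $n$ blocks of equal size, so the observations have different laws and different means. This is why we assume only independence.

The strongest related result is due to Vlassis and Thomas [22], who proved a conjecture of Gaffke [10]. It implies that, for independent $[0,1]$-valued observations with a common mean, the upper $\alpha$-quantile of the Dirichlet mean with atoms $1,X_1,\dots,X_n$ is a valid upper limit for that mean; see [16]. We do not use their theorem, although we use the same classical reduction to two-point laws. Products such as (3) also occur as capital processes in the betting bounds of [23].

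2.2. *Medians and small deviations.* Jogdeo and Samuels [14] proved that a sum of independent Bernoulli variables has a median within distance 1 of its mean. The optimal constant $\log2$ is known for Poisson and binomial laws [4, 11]. Bounds on deviations of constant size that are uniform in $n$ were studied by Feige [9] for nonnegative summands. Section 6 gives the exact bound for arbitrary summands in $[0,1]$.

**3. An integral representation for lower tails.** We begin with a mixture representation. It expresses the contribution of a two-point variable through the linear factors in (3). The mixing variable is a Dirichlet mean with two unit atoms, that is, a uniform variable.

LEMMA 3.1. *Let $h\in(0,1]$ and $p\in(0,1)$, and let $1/Y$ be uniform on $[1/h,\,1/(h(1-p))]$. Then $h(1-p)\le Y\le h$ and, for every real $u$,*
$$1+\frac{e^{uhp}-1}{p}=\mathbb E\big[e^{u(h-Y)}(1+uY)\big]. \tag{6}$$

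Now fix $h_i\in(0,1]$ and independent Bernoulli variables $\xi_i$ with parameters $p_i\in(0,1)$, for $i\in[n]=\{1,\dots,n\}$. Put $\mu=\sum_ih_ip_i$ and $I=\{i:\xi_i=1\}$. Let $Y_1,\dots,Y_n$ be independent, with $Y_i$ as in Lemma 3.1 for $(h_i,p_i)$. For a proper subset $A$ of $[n]$, write
$$Y_A=(Y_i)_{i\in A},\qquad m_A=\mu-\sum_{i\in A}(h_i-Y_i)>0 .$$

THEOREM 3.1. *Let $\mathscr A$ be a family of proper subsets of $[n]$ that is closed under taking subsets. There are constants $c_A\ge0$ such that the function*
$$\varphi(u)=\sum_{A\in\mathscr A}c_A\,\mathbb E\big[e^{-um_A}\Pi_{Y_A}(u)\big]$$
*satisfies*
$$\mathbb P(I\in\mathscr A)=\int_0^\infty\varphi(u)\,du,\qquad\int_{-1}^\infty\varphi(u)\,du<1. \tag{7}$$
*In particular, if $K(Y_A,m_A)\le\alpha$ almost surely for every $A\in\mathscr A$, then $\mathbb P(I\in\mathscr A)<\alpha$.*

**4. Comparison with the gamma law.** For fixed $t$, the function $m\mapsto K(t,m)$ is continuous and decreases strictly from 1 to 0. Let $m_\alpha(t)$ be the solution of $K(t,m)=\alpha$. If all $k$ atoms equal 1, the substitution $x=m(1+u)$ gives
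$$K((1,\dots,1),m)=\mathbb P(\Gamma_{k+1}>m), \tag{8}$$
so that $m_\alpha(1,\dots,1)=\lambda_k$. This includes the case $k=0$.

For general atoms, the law underlying (4) is more skewed than the gamma law in the sense of van Zwet [21].

PROPOSITION 4.1. *Let $t\in(0,1]^k$, $k\ge0$ and $m>0$. Let $U$ have density proportional to $e^{-mu}\Pi_t(u)$ on $(-1,\infty)$. The increasing bijection $\tau:(0,\infty)\to(-1,\infty)$ such that $\tau(\Gamma_{k+1})\overset d=U$ is convex, and $\tau(x)/x\to1/m$ as $x\to\infty$.*

This comparison bounds the effect of adjoining an atom that is no larger than the others.

THEOREM 4.1. *Let $\alpha\in(0,1)$, $k\ge0$ and $1\ge t_1\ge\cdots\ge t_k\ge s>0$. Then*
$$m_\alpha(t_1,\dots,t_k,s)\le m_\alpha(t_1,\dots,t_k)+d^+_{k+1}\,s. \tag{9}$$
*Consequently, $K(t,m)\le\alpha$ for every $t\in(0,1]^k$ and every $m\ge B^+_\alpha(t)$.*

**5. Coverage of Stringer's bound.** The two preceding sections combine into the following result.

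THEOREM 5.1. *For every $\alpha\in(0,1)$, every $n$ and all independent $[0,1]$-valued $X_1,\dots,X_n$,*
$$\mathbb P\big(B^+_\alpha(X)\le\mu\big)<\alpha .$$

It remains to decide when the correction in (2) is inactive.

PROPOSITION 5.1.

(i) *If $\alpha\le\alpha_*$, then $d_k\ge1$ for all $k\ge1$.*

(ii) *If $\alpha>\alpha_*$, then $d_1<1$.*

(iii) *If $\alpha\ge1/2$, then $d_k<1$ for all $k\ge1$.*

THEOREM 5.2. *Stringer's bound (1) is conservative for every $n$ and all independent $[0,1]$-valued observations if and only if $\alpha\le e^{2-e}$.*

EXAMPLE 5.1 (Audit designs). Let $\Delta$ be the sum of the $N$ taints, and let $\alpha\le\alpha_*$. Then $(N/n)B_\alpha$ exceeds $\Delta$ with probability greater than $1-\alpha$ under each of the following designs.

(a) *Sampling with replacement.* The observations are independent and $\mu=n\Delta/N$.

(b) *Cell sampling, with $n$ dividing $N$.* Again the observations are independent and $\mu=n\Delta/N$.

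(c) *Simple random sampling without replacement, with $n$ dividing $N$.* Such a sample is obtained by splitting the units uniformly at random into $n$ cells of equal size and drawing one unit from each. Given the cells, (b) applies.

EXAMPLE 5.2 (Weighted Poisson counts). Let $N_1,\dots,N_J$ be independent Poisson variables with means $\theta_j$, and let $w_j\in(0,1]$. Form the vector $x$ in which each $w_j$ appears $N_j$ times. For $\alpha\le\alpha_*$, $B_\alpha(x)$ is an upper limit for $\sum_jw_j\theta_j$ with coverage at least $1-\alpha$. To see this, replace $N_j$ by a sum of $n$ Bernoulli$(\theta_j/n)$ variables and let $n\to\infty$; the counts converge in total variation. The customary gamma limit for this problem [7] has recently been shown to lack such a guarantee [8].

REMARK 5.1. Theorem 5.2 cannot be obtained by a pointwise comparison with Gaffke's bound, even for identically distributed data. Take the sample $(1-\varepsilon,0,\dots,0)$. As $n\to\infty$, $n$ times Gaffke's bound tends to the upper $\alpha$-quantile of $E_0+(1-\varepsilon)E_1$, where $E_0,E_1$ are independent standard exponentials. This quantile is $\lambda_1-\varepsilon\lambda_1/2+o(\varepsilon)$, while (1) equals $\lambda_1-\varepsilon(\lambda_1-\lambda_0)$. So Stringer's bound is the smaller one for small $\varepsilon$ when $\lambda_1>2\lambda_0$, that is, when $\alpha(1-2\log\alpha)>1$. This holds throughout $[0.3,\alpha_*]$.

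REMARK 5.2. Two questions are not settled here. First, we do not treat the variant of (1) with binomial factors. Second, our counterexample for $\alpha>\alpha_*$ uses unequal laws, so the window $\alpha_*<\alpha\le1/2$ stays open for identically distributed data.

Beyond that window, (1) fails for identically distributed data too, for the reason found in [18]. Let $X_i$ take each of the values $1$ and $1/2$ with probability $\rho/n$, and be $0$ otherwise. Write $z=\Phi^{-1}(1-\alpha)$, where $\Phi$ is the standard normal distribution function, so that $\lambda_k=k+z\sqrt k+o(\sqrt k)$. Letting $n\to\infty$ and then $\rho\to\infty$, the noncoverage probability tends to $\Phi(-z(1+\sqrt2)/\sqrt5)$. This exceeds $\alpha$ when $\alpha>1/2$.

**6. Small deviations and medians.** For $\alpha\ge1/2$, Proposition 5.1(iii) gives $B^+_\alpha(X)=\log(1/\alpha)+S$. Theorem 5.1 then becomes an inequality for the sum alone.

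THEOREM 6.1. *For all independent $[0,1]$-valued $X_1,\dots,X_n$ and every $\delta>0$,*
$$\mathbb P(S\le\mu-\delta)<\max\{e^{-\delta},1/2\}. \tag{10}$$
*The same bound holds for $\mathbb P(S\ge\mu+\delta)$. For each $\delta$, the right-hand side of (10) is the supremum of the left-hand side over all $n$ and all laws.*

COROLLARY 6.1. *Every median of $S$ lies in $(\mu-\log2,\ \mu+\log2)$, and $\log2$ cannot be replaced by a smaller constant.*

## APPENDIX A: PROOFS FOR SECTION 3

**A.1. Proof of Lemma 3.1.** Put $g=h(1-p)$. The derivative of $w\mapsto we^{-u/w}$ is $e^{-u/w}(1+u/w)$. Hence the right-hand side of (6) equals
$$e^{uh}\,\frac{g^{-1}e^{-ug}-h^{-1}e^{-uh}}{g^{-1}-h^{-1}}=\frac{he^{uhp}-g}{hp}=1+\frac{e^{uhp}-1}{p}.$$

**A.2. Proof of Theorem 3.1.** Put $b_i=h_ip_i$ and
$$p_i(u)=1-(1-p_i)e^{-ub_i},\qquad u\ge-1 .$$
Since $(1-p_i)e^{b_i}\le(1-p_i)e^{p_i}<1$, these numbers lie in $(0,1)$. Moreover, $p_i(0)=p_i$, $p_i(\infty)=1$ and $p_i'=b_i(1-p_i(u))$. Define
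$$P_u(A)=\prod_{i\in A}p_i(u)\prod_{i\notin A}(1-p_i(u)),\qquad G(u)=\sum_{A\in\mathscr A}P_u(A).$$
Then $G(0)=\mathbb P(I\in\mathscr A)$. Because $[n]\notin\mathscr A$, we have $G(\infty)=0$ and $G(-1)<1$.

The function $G$ is affine in each $p_i(u)$. As $\mathscr A$ is closed under taking subsets, its partial derivative in $p_i(u)$ is minus the sum of $P_u(A)/(1-p_i(u))$ over those $A\in\mathscr A$ with $i\notin A$ and $A\cup\{i\}\notin\mathscr A$. This is the Margulis–Russo formula [19]. Therefore
$$-G'(u)=\sum_{A\in\mathscr A}w_AP_u(A),\qquad w_A=\sum_{i:\ A\cup\{i\}\notin\mathscr A}b_i\ge0 .$$
By Lemma 3.1 and the independence of the $Y_i$,
$$\frac{P_u(A)}{P_0(A)}=e^{-u\mu}\prod_{i\in A}\Big(1+\frac{e^{ub_i}-1}{p_i}\Big)=\mathbb E\big[e^{-um_A}\Pi_{Y_A}(u)\big].$$
Thus $-G'=\varphi$ with $c_A=w_AP_0(A)$, and (7) follows by integration.

All integrands are nonnegative on $[-1,\infty)$. Under the final hypothesis of the theorem, Tonelli's theorem therefore gives $\int_0^\infty\varphi\le\alpha\int_{-1}^\infty\varphi<\alpha$.

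## APPENDIX B: PROOFS FOR SECTION 4

**B.1. Proof of Proposition 4.1.** The limit follows from $\log\mathbb P(\Gamma_{k+1}>x)\sim-x$ and $\log\mathbb P(U>y)\sim-my$.

Suppose that $\tau$ is not convex. By raising a chord slightly, we find an affine function $\ell$ with positive slope such that $\tau-\ell$ has signs $-,+,-$ at three points $x_1<x_2<x_3$. Let $W=\ell(\Gamma_{k+1})$. The distribution functions satisfy $F_U(\tau(x))=F_W(\ell(x))$, so $F_U-F_W$ has signs $+,-,+$ at the points $\ell(x_j)$. This difference vanishes at $\pm\infty$. Hence the difference of densities $f_U-f_W$ has signs $+,-,+,-$ at some points $y_1<y_2<y_3<y_4$.

Put $y_0=\ell(0)$ and $a_i=1/t_i\ge1$. For some $\kappa>0$, the density $f_W$ is proportional to $(y-y_0)^ke^{-\kappa y}$ on $(y_0,\infty)$. The density $f_U$ is proportional to $e^{-my}\prod_i(y+a_i)$ on $(-1,\infty)$. In particular, $y_1>-1$ and $y_2>y_0$. On the interval $(\max\{-1,y_0\},\infty)$, the function $r=\log(f_U/f_W)$ satisfies
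$$r''(y)=\frac k{(y-y_0)^2}-\sum_{i=1}^k\frac1{(y+a_i)^2}.$$

If $k=0$ or $y_0\ge-1$, then $r''\ge0$. This is incompatible with the signs $-,+,-$ of $r$ at $y_2,y_3,y_4$.

Otherwise all four points lie in that interval. Two applications of the mean value theorem give $z_1<z_2$ with $r''(z_1)>0>r''(z_2)$. Set
$$R(y)=\Big(\frac1k\sum_{i=1}^k(y+a_i)^{-2}\Big)^{-1/2}.$$
Then $r''(y)>0$ exactly when $R(y)-y>-y_0$. By Jensen's inequality,
$$R'(y)=R(y)^3\,\frac1k\sum_{i=1}^k(y+a_i)^{-3}\ge1 .$$
So $R(y)-y$ is nondecreasing, and $r''(z_1)>0$ forces $r''(z_2)>0$. This is a contradiction.

**B.2. Proof of Theorem 4.1.** Write $m=m_\alpha(t_1,\dots,t_k)$ and $d=d_{k+1}^+$, and let $U$ and $\tau$ be as in Proposition 4.1. Thus $\mathbb P(U>0)=\alpha$. Define
$$\sigma(v)=\alpha-\mathbb I_{(0,\infty)}(v),\qquad\psi(v)=(1+v)e^{-dv}.$$
Inequality (9) says that $K((t,s),m+ds)\le\alpha$. By (4), this is equivalent to
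$$\mathbb E[\sigma(sU)\psi(sU)]\ge0. \tag{11}$$

*Step 1: a convex change of variable.* Let $V=\Gamma_{k+1}/\lambda_k-1$. Its density is proportional to $(1+v)^ke^{-\lambda_kv}$ on $(-1,\infty)$, and $\mathbb P(V>0)=\alpha$. Put
$$\chi(v)=s\,\tau(\lambda_k(1+v)),\qquad\chi(-1)=-s .$$
Then $sU\overset d=\chi(V)$. The map $\chi$ is increasing and convex on $[-1,\infty)$, it is differentiable on $(-1,\infty)$, and $\chi(0)=0$. Hence the slope $\chi(v)/v$ is nondecreasing, from $s$ at $v=-1$ to $s\lambda_k/m$ at infinity.

We claim that $s\lambda_k\le m$. Since $t_i\ge s$, we have $\Pi_t(u)\ge(1+us)^k$ for $u>0$, and the reverse inequality for $-1<u<0$. Therefore
$$\alpha=K(t,m)\ge\frac{\int_0^\infty e^{-mu}(1+us)^k\,du}{\int_{-1/s}^\infty e^{-mu}(1+us)^k\,du}=\mathbb P(\Gamma_{k+1}>m/s),$$
which proves the claim. All slopes $\chi(v)/v$ thus lie in $(0,1]$.

*Step 2: reduction to a linear map.* The function $\psi$ increases on $[-1,v_0]$ and decreases on $[v_0,\infty)$, where $v_0=1/d-1\le0$. Define $v_1\in[-1,0]$ by $\chi(v_1)=\max\{v_0,-s\}$. Put $c=\chi(v_1)/v_1$, or $c=\chi'(0)$ if $v_1=0$. Then $0<c\le1$, and convexity gives three cases.

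- For $-1<v<v_1$, which occurs only if $\chi(v_1)=v_0$, we have $-1<cv\le\chi(v)\le v_0$. Hence $\psi(\chi(v))\ge\psi(cv)$.
- For $v_1\le v\le0$, we have $v_0\le\chi(v)\le cv$. Hence $\psi(\chi(v))\ge\psi(cv)$.
- For $v>0$, we have $\chi(v)\ge cv>0$. Hence $\psi(\chi(v))\le\psi(cv)$.

Since $\sigma(\chi(v))=\sigma(v)$ is positive for $v\le0$ and negative for $v>0$,
$$\mathbb E[\sigma(sU)\psi(sU)]\ge J(c):=\mathbb E[\sigma(V)\psi(cV)].$$

*Step 3: $J\ge0$ on $[0,1]$.* Let $H(x)=\mathbb E[\sigma(V)e^{-xV}]$ for $x\ge0$. Since $-v\sigma(v)\ge0$, the derivative $H'$ is the Laplace transform of a nonzero positive measure. So $H'>0$, and $\rho=H''/H'$ is nondecreasing. We have
$$J(c)=H(dc)-cH'(dc),\qquad J'(c)=H'(dc)\,\big[d-1-dc\,\rho(dc)\big].$$
Suppose that $J'(c_0)<0$. Then $dc_0\,\rho(dc_0)>d-1\ge0$, and this inequality persists for all $c>c_0$. Thus $J'$ stays negative once it is negative, and the minimum of $J$ on $[0,1]$ is attained at an endpoint.

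Now $J(0)=\mathbb E\,\sigma(V)=0$. By (8), $J(1)$ is a positive multiple of $\alpha-\mathbb P(\Gamma_{k+2}>\lambda_k+d)$. This is nonnegative because $\lambda_k+d\ge\lambda_{k+1}$. Hence (11) holds, and (9) is proved.

Finally, start from $m_\alpha(\varnothing)=\lambda_0$ and adjoin the atoms in decreasing order. Then (9) gives $m_\alpha(t)\le B_\alpha^+(t)$. The last assertion follows because $K$ decreases in $m$.

## APPENDIX C: PROOFS FOR SECTION 5

**C.1. Proof of Theorem 5.1.** A nondegenerate law $\eta$ on $[0,1]$ with mean $a$ can be written as
$$\eta=\eta(\{a\})\,\delta_a+\frac1C\iint_{x<a<y}\big[(y-a)\delta_x+(a-x)\delta_y\big]\,\eta(dx)\,\eta(dy),$$
where $C=\int(y-a)_+\,\eta(dy)$. It is therefore a mixture of laws with mean $a$ that charge at most two points. Conditioning on the mixing variables preserves independence and the value of $\mu$. An average of probabilities smaller than $\alpha$ is smaller than $\alpha$. So we may assume that
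$$X_i=a_i+h_i\xi_i,\qquad a_i,h_i\ge0,\quad a_i+h_i\le1,$$
where the $\xi_i$ are independent Bernoulli variables with parameters $p_i\in(0,1)$.

By (5), the event $B^+_\alpha(X)\le\mu$ implies $B^+_\alpha(h_1\xi_1,\dots,h_n\xi_n)\le\sum_ih_ip_i$. We may thus take all $a_i=0$ and delete the indices with $h_i=0$. If none remains, the event is empty, since $\lambda_0>0$.

We are now in the setting of Section 3. Write $h_A=(h_i)_{i\in A}$ and
$$\mathscr A=\{A\subseteq[n]:B^+_\alpha(h_A)\le\mu\}.$$
This family is closed under taking subsets. It does not contain $[n]$, because $B^+_\alpha(h_{[n]})>\sum_ih_i>\mu$. For $A\in\mathscr A$, inequality (5) and $Y_i\le h_i$ give
$$B^+_\alpha(Y_A)\le B^+_\alpha(h_A)-\sum_{i\in A}(h_i-Y_i)\le m_A .$$
Theorem 4.1 yields $K(Y_A,m_A)\le\alpha$, and Theorem 3.1 yields $\mathbb P(I\in\mathscr A)<\alpha$.

**C.2. Proof of Proposition 5.1.** For $k\ge1$ and $x>0$, set
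$$I_k(x)=\int_0^1(1+v/x)^ke^{-v}\,dv ,$$
which is strictly decreasing in $x$. A direct computation gives
$$\mathbb P(\Gamma_{k+1}>x+1)-\mathbb P(\Gamma_k>x)=\frac{x^ke^{-x}}{k!}\,\big(1-I_k(x)\big).$$
Taking $x=\lambda_{k-1}$, we find that
$$d_k\ge1\quad\Longleftrightarrow\quad I_k(\lambda_{k-1})\le1. \tag{12}$$
Since $I_1(x)=1-e^{-1}+(1-2e^{-1})/x$, we have $d_1\ge1$ exactly when $\lambda_0\ge e-2$, that is, when $\alpha\le\alpha_*$. This proves (ii) and the case $k=1$ of (i).

For the induction step, let
$$f(v)=k\log\Big(1+\frac vx\Big)-v,\qquad g(v)=(k+1)\log\Big(1+\frac v{x+1}\Big)-v .$$
Both functions vanish at 0. With $y=x+v$,
$$g'(v)-\frac k{k+1}f'(v)=-\frac{(k-y)^2}{(k+1)\,y\,(y+1)}\le0 .$$
So $g\le kf/(k+1)$ on $[0,1]$, and Jensen's inequality gives
$$I_{k+1}(x+1)\le I_k(x)^{k/(k+1)}.$$
If $d_k\ge1$, it follows that $I_{k+1}(\lambda_k)\le I_{k+1}(\lambda_{k-1}+1)\le1$. By (12), $d_{k+1}\ge1$. This proves (i).

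For (iii) we use Alm's theorem [1]: the median of $\Gamma_{k+1}$ minus $k$ is strictly decreasing in $k=0,1,2,\dots$. It states that $d_k<1$ at $\alpha=1/2$. Increasing $\alpha$ decreases $\lambda_{k-1}$ and so increases $I_k(\lambda_{k-1})$. The claim follows from (12).

**C.3. Proof of Theorem 5.2.** If $\alpha\le\alpha_*$, then $B_\alpha=B^+_\alpha$ by Proposition 5.1(i), and Theorem 5.1 applies.

If $\alpha>\alpha_*$, then $\lambda_1-1<\lambda_0$ by Proposition 5.1(ii). Choose $\theta>0$ with $\lambda_1-1<\theta<\lambda_0$. Let $X_1=1$, and let $X_2,\dots,X_{n+1}$ be independent Bernoulli$(\theta/n)$ variables. When these all vanish,
$$B_\alpha(X)=\lambda_1<1+\theta=\mu .$$
This happens with probability $(1-\theta/n)^n$, which tends to $e^{-\theta}>\alpha$.

## APPENDIX D: PROOFS FOR SECTION 6

For $\delta\le\log2$, apply Theorem 5.1 with $\alpha=e^{-\delta}\ge1/2$. Then $B^+_\alpha(X)=\delta+S$, which gives (10). For larger $\delta$, use the monotonicity of the left-hand side in $\delta$. The upper tail follows on replacing each $X_i$ by $1-X_i$.

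If $S$ is Binomial$(n,\delta/n)$, the left-hand side of (10) tends to $e^{-\delta}$. If $S$ is Binomial$(n,1/2)$, it tends to $1/2$. This completes the proof of Theorem 6.1.

A median $M$ satisfies $\mathbb P(S\le M)\ge1/2$ and $\mathbb P(S\ge M)\ge1/2$. Theorem 6.1 with $\delta=\log2$ therefore gives $|M-\mu|<\log2$. Finally, $0$ is a median of the Binomial$(n,1-2^{-1/n})$ law, whose mean tends to $\log2$. This proves Corollary 6.1.
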